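\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbf R}}
\def\pp{\partial}
\def\na{\nabla}
\def\ep{\varepsilon}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[One-directional criteria for the 3D MHD equations]
{A two-entry velocity criterion and a scaling-critical pressure criterion for the 3D MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen both regularity criteria of Cao and Wu for the 3D incompressible MHD equations. The velocity criterion is reduced to the two entries $\pp_zu_1$, $\pp_zu_2$ and allows a logarithmic divergence. The pressure criterion is brought to the scaling-invariant level: $p_z\in L^\beta_tL^\alpha_x$ with $3/\alpha+2/\beta\le3$, $\alpha>3/2$ and $\beta\ge1$ prevents blow-up.
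\end{abstract}
\maketitle

\section{Introduction}

We study the continuation of solutions to the magneto-hydrodynamical (MHD) system
\begin{equation}\label{mhd}
\begin{aligned}
&u_t+u\cdot\na u=\nu\Delta u-\na p+b\cdot\na b,\\
&b_t+u\cdot\na b=\eta\Delta b+b\cdot\na u,\\
&\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{aligned}
\end{equation}
in $\R^3$, with velocity $u$, magnetic field $b$ and total pressure $p$. We take $\nu=\eta=1$. Section~2 applies unchanged to all $\nu,\eta>0$, whereas Section~3 needs $\nu=\eta$. Points are written $x=(x_h,z)$, and the subscript $h$ marks horizontal quantities, as in $u_h=(u_1,u_2)$.

Divergence-free data in $H^1$ generate a unique local strong solution, which lies in every $H^k$ for $t>0$ (see \cite{ST}). It continues past a time $T$ if $\|\na(u,b)\|_2$ or $\|(u,b)\|_\infty$ stays bounded as $t\to T$. Cao and Wu \cite{CW} showed that each of the conditions
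\begin{align}
&u_z\in L^\beta(0,T;L^\alpha),\qquad \tfrac3\alpha+\tfrac2\beta\le1,\quad\alpha\ge3,\label{cw1}\\
&p_z\in L^\beta(0,T;L^\alpha),\qquad \tfrac3\alpha+\tfrac2\beta\le\tfrac74,\quad\alpha\ge\tfrac{12}7,\label{cw2}
\end{align}
is also sufficient. The scaling-invariant values of $3/\alpha+2/\beta$ are $2$ for $u_z$ and $3$ for $p_z$.

Condition \eqref{cw1} was later relaxed (see, e.g., \cite{JZ1}). The widest range known to us is $3/\alpha+2/\beta\le1+1/\alpha$, that is, $1/\alpha+1/\beta\le1/2$. We refer to Hu, Mei, Wu and Zhang \cite{HMWZ} for this range and its history. They also treat three entries of $\na u$, one for each component of $u$, with the same exponents. In \eqref{cw2}, the number $7/4$ was raised to $2$ by Jia and Zhou \cite{JZ2} and by Zhang, Li and Yu \cite{ZLY}. A logarithmic Morrey space version at that level is in \cite{GR}.

Closest to our pressure result are the one-component criteria of Chae and Wolf \cite{ChW} and Wang, Wu and Zhang \cite{WWZ} for the Navier--Stokes equations, and of Chen, Qian and Zhang \cite{CQZ} for \eqref{mhd}. The last paper assumes that $u_3$ and $b_3$ lie in $L^{r,1}_tL^m_x$ with $2/r+3/m=1$, where $L^{r,1}$ is a Lorentz space. Combined with the smoothing estimate \eqref{nash} below, it can be used to treat $p_z$ under the strict inequality $3/\alpha+2/\beta<3$. On the critical line that estimate does not supply the required $L^{r,1}$ norm.

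Our first criterion is
\begin{equation}\label{vc}
\int_0^T\frac{\|\pp_zu_h\|_\alpha^\beta}{\log^k(e+\|\pp_zu_h\|_\alpha)}\,dt<\infty,
\qquad 2<\alpha\le\infty,\quad \frac1\alpha+\frac1\beta=\frac12,
\end{equation}
with $k=2+\beta/2$ if $\alpha<\infty$ and $k=2$ if $\alpha=\infty$. Nothing is assumed about $u_3$ or $b$. Since $k>1$, \eqref{vc} holds in particular when $\|\pp_zu_h\|_\alpha$ is in weak $L^\beta$, with no smallness. Our second criterion is
\begin{equation}\label{pc}
p_z\in L^\beta(0,T;L^\alpha),\qquad \frac32<\alpha\le\infty,\quad 1\le\beta\le\infty,\quad\frac3\alpha+\frac2\beta\le3 .
\end{equation}
It includes the scaling-invariant line for $3/2<\alpha\le3$, which to our knowledge is new even when $b=0$. We do not reach this line for $\alpha\le3/2$. Nor is \eqref{vc} scaling invariant: its gain over the known range lies in the number of entries and in the logarithm.

Section~2 treats \eqref{vc} by first bounding $b_h$ and then the full gradient. Estimating a component of $b$ through the same component of $u$ is an idea of Yamazaki \cite{Y}, and earlier logarithmic criteria for \eqref{mhd} can be found in \cite{ZF}. Section~3 treats \eqref{pc}. As in \cite{ChW,WWZ,CQZ}, the energy is weighted by the backward heat kernel in $z$. We split the pressure into a vertical mean and a fluctuation, in the spirit of Cao and Titi \cite{CT} and of \cite{CQZ}. Two further ingredients give the critical case. One is a decay estimate for $u_3$ and $b_3$ on horizontal slabs, valid for all spatial exponents above $2$. The other is a slowly decaying horizontal weight, tuned to the size of the energy, which produces damping.

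We use two anisotropic Sobolev inequalities from \cite[Appendix A]{CW}:
\begin{align}
\|f\|_{3\alpha}&\le C\|\na_hf\|_2^{2/3}\|f_z\|_\alpha^{1/3},&&1\le\alpha<\infty,\label{sob1}\\
\|f\|_r&\le C\|f\|_2^{\frac{6-r}{2r}}\|\na_hf\|_2^{\frac{r-2}r}\|f_z\|_2^{\frac{r-2}{2r}},&&2\le r\le6.\label{sob2}
\end{align}
Here $\|\cdot\|_m$ is the $L^m$ norm on $\R^3$, or on $\R^2$ for functions of two variables, and $m'$ is the conjugate exponent. After moving the initial time, we assume that $(u,b)\in C^1([0,T);H^k)$ for all $k$. The energy identity gives $(u,b)\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.

\section{Criterion in terms of $\pp_zu_h$}

\begin{theorem}\label{thmu}
Let $u_0,b_0\in H^1$ be divergence free, and let $(u,b)$ be the strong solution of \eqref{mhd} on $[0,T)$, $T<\infty$. If \eqref{vc} holds, then $(u,b)$ continues as a strong solution beyond $T$.
\end{theorem}

Throughout this section,
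\[
\Lambda=\|\pp_zu_h\|_\alpha,\qquad Y=e+\|\na u\|_2^2+\|\na b\|_2^2\in L^1(0,T).
\]

\subsection{Bounds for $u_h$ and $b_h$}

\begin{proposition}\label{pu}
Assume \eqref{vc}. There are nonnegative functions $A$ and $g_0\in L^1(0,T)$ such that $A\le g_0\log Y$ and
\begin{equation}\label{form}
\|u_hf\|_2^2\le\ep\|\na f\|_2^2+C_\ep A\|f\|_2^2\qquad\text{for all }f\in H^1,\ \ep>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $u^*(x_h)=\sup_z|u_h(x_h,z)|$. For $2<q<\infty$, the H\"older and Gagliardo--Nirenberg inequalities on horizontal planes give
\[
\|u_hf\|_2\le C\|u^*\|_q\|f\|_2^{1-2/q}\|\na f\|_2^{2/q}.
\]
Also $\|u_hf\|_2^2\le\|u\|_6^2\|f\|_3^2\le CY\|f\|_2\|\na f\|_2$. Hence \eqref{form} holds with
\[
A=\min\{\|u^*\|_q^{2q/(q-2)},\,Y^2\}.
\]
If $\alpha<\infty$, take $q=3\alpha-2$, so that $(q-1)\alpha'=3\alpha$. By \eqref{sob1},
\[
\|u^*\|_q^q\le q\int|u_h|^{q-1}|\pp_zu_h|\le q\Lambda\|u_h\|_{3\alpha}^{3\alpha-3}\le C\Lambda^\alpha Y^{\alpha-1}.
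\]
In this case $k=(3\alpha-4)/(\alpha-2)$. If $\alpha=\infty$, take $q=6$. From $(u^*)^3\le3\Lambda\int|u_h|^2dz$ we get
\[
\|u^*\|_6^3\le3\Lambda\int\|u_h(\cdot,z)\|_4^2\,dz\le C\Lambda\|u\|_2\|\na u\|_2 .
\]
Put $g=\Lambda^\beta/\log^k(e+\Lambda)$. In both cases,
\[
A\le C\Lambda^{\beta/k}Y^{1-1/k}\le C(g+Y)\log(e+\Lambda).
\]
When $\Lambda\le Y^2$, this is at most $C(g+Y)\log Y$. When $\Lambda>Y^2$, we have $A\le Y^2\le\Lambda\le Cg$ because $\beta\ge2$. So we may take $g_0=C(g+Y)$.
\end{proof}

\begin{proposition}\label{pb}
Assume \eqref{vc} and define $r\in(3,4]$ by $\frac1r=\frac14+\frac1{6\alpha}$. There is $g_1\in L^1(0,T)$ such that
\[
\frac d{dt}\|b_h\|_r^r\le(CA+g_1)(1+\|b_h\|_r^r).
\]
\end{proposition}

\begin{proof}
The horizontal part of the induction equation is
\[
\pp_tb_h+u\cdot\na b_h-\Delta b_h=b_h\cdot\na_hu_h+b_3\pp_zu_h .
\]
Set $f=|b_h|^{r/2}$ and $I=\int|b_h|^{r-2}|\na b_h|^2$, so that $\|\na f\|_2^2\le4I$. We test with $|b_h|^{r-2}b_h$ and move the derivative off $u_h$ in the first term on the right:
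\[
\frac1r\frac d{dt}\|f\|_2^2+I\le C\|u_hf\|_2I^{1/2}+\int|b_3|\,|\pp_zu_h|\,f^{2/r'}\equiv I_1+I_2.
\]
By \eqref{form}, $I_1\le I/4+CA\|f\|_2^2$. Let $\mu=5/(4\alpha)$ and note that $0\le\mu<5/8<1/r'$. The H\"older, Gagliardo--Nirenberg and Young inequalities give
\[
I_2\le C\|b\|_4\Lambda\,\|f\|_2^{2/r'-2\mu}\|\na f\|_2^{2\mu}
\le\frac I4+C(\|b\|_4\Lambda)^{\frac1{1-\mu}}(1+\|f\|_2^2).
\]
The energy bound gives $\|b\|_4\in L^{8/3}(0,T)$, and \eqref{vc} gives $\Lambda\in L^{4\beta/5}(0,T)$. Since $\frac38+\frac5{4\beta}=1-\mu$, the last coefficient is integrable.
\end{proof}

\subsection{Bounds for the full gradient}

\begin{proof}[Proof of Theorem \ref{thmu}]
Differentiate \eqref{mhd} in $x_l$, test with $(\pp_lu,\pp_lb)$ and sum over $l$. The nonlinear terms containing second derivatives cancel. The remaining ones have the form
\[
\pm\int\pp_lv^{(1)}_i\,\pp_iv^{(2)}_j\,\pp_lv^{(3)}_j,\qquad v^{(1)},v^{(2)},v^{(3)}\in\{u,b\}.
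\]
Each contains a derivative of $u_h$ or $b_h$. This is clear if $i\le2$ or $j\le2$, and for $i=j=3$ we use $\pp_3v_3=-\na_h\cdot v_h$. Integrating that derivative by parts, we find
\[
Y'+2\|\na^2(u,b)\|_2^2\le C\int(|u_h|+|b_h|)\,|\na(u,b)|\,|\na^2(u,b)|.
\]
By \eqref{form} and the inequality $\|b_hf\|_2\le C\|b_h\|_r\|f\|_2^{1-3/r}\|\na f\|_2^{3/r}$,
\begin{equation}\label{Y}
Y'\le CAY+C\|b_h\|_r^{2r/(r-3)}Y.
\end{equation}
Given $\ep>0$, choose $t_0<T$ with $\int_{t_0}^Tg_0\le\ep$, and let $\bar Y(t)=\max_{[t_0,t]}Y$. Then $\int_{t_0}^tA\le\ep\log\bar Y(t)$, so Proposition~\ref{pb} gives $\|b_h(t)\|_r^r\le C_{t_0}\bar Y(t)^{C\ep}$. We apply Gronwall's inequality to \eqref{Y}, treating its last term as a source:
\[
\bar Y(t)\le C_{t_0}\bar Y(t)^{C_*\ep}\Big(1+\int_0^TY\,dt'\Big).
\]
Here $C_*$ does not depend on $\ep$ or $t_0$. The choice $\ep=1/(2C_*)$ shows that $Y$ is bounded.
\end{proof}

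\section{Criterion in terms of $p_z$}

\begin{theorem}\label{thmp}
Let $u_0,b_0\in H^1$ be divergence free, and let $(u,b)$ be the strong solution of \eqref{mhd} on $[0,T)$, $T<\infty$. If \eqref{pc} holds, then $(u,b)$ continues as a strong solution beyond $T$.
\end{theorem}

The Els\"asser fields $w^\pm=u\pm b$ are divergence free and satisfy
\begin{equation}\label{els}
\pp_tw^\pm+w^\mp\cdot\na w^\pm-\Delta w^\pm=-\na p,\qquad p=(-\Delta)^{-1}\pp_i\pp_j(w_i^+w_j^-).
\end{equation}
We write $w=(w^+,w^-)$. Since $\|\na p\|_{3/2}\le C\|w\|_6\|\na w\|_2\in L^1(0,T)$, condition \eqref{pc} with $\alpha>3$ implies $p_z\in L^1(0,T;L^3)$ by interpolation. Lowering $\beta$ and rescaling, we may therefore assume
\[
T=2,\qquad\frac32<\alpha\le3,\qquad\frac3\alpha+\frac2\beta=3,\qquad 1\le\beta<2 .
\]
Put $\lambda=\beta/2=\alpha'/3\in[\frac12,1)$ and fix $q$ with
\begin{equation}\label{q}
2<q\le3,\qquad\alpha\le q<\lambda\beta'.
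\end{equation}
If $\beta=1$, then $q=3$ works. If $\beta>1$, then $\lambda\beta'=\beta^2/(2\beta-2)$. This exceeds $2$ because $(\beta-2)^2>0$, and it exceeds $\alpha=3\beta/(3\beta-2)$ because $3\beta^2-8\beta+6>0$. So $q$ exists.

We use similarity variables centered at an arbitrary point $(x_0,T')\in\R^3\times[1,2)$. For $s\ge0$ let
\[
\tau=e^{-s},\qquad t=T'-\tau,\qquad (R_sg)(y)=\tau^{1/2}g(x_0+\tau^{1/2}y),
\]
and set $W=R_sw(t)$, $\Pi=\tau^{1/2}R_sp(t)$ and $W_3=(W_3^+,W_3^-)$. We again write $y=(y_h,z)$. Then
\begin{equation}\label{ss}
\pp_sW^\pm+\tfrac12(1+y\cdot\na)W^\pm+W^\mp\cdot\na W^\pm-\Delta W^\pm=-\na\Pi .
\end{equation}
All constants below are independent of $x_0$, $T'$ and $s$.

The Gaussian $\phi(z)=(4\pi)^{-1/2}e^{-z^2/4}$ satisfies $\phi''+\frac12z\phi'+\frac12\phi=0$. For $n\in\mathbf Z$ let $S_n=\R^2\times(n,n+1)$ and $\omega_n=\max_{[n,n+1]}(\phi+|\phi'|+|\phi''|)$. Define
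\begin{gather*}
\av g=\int_\R\phi\,g\,dz,\qquad [g]_m=\sup_{a\in\R}\|g\|_{L^m(\R^2\times(a,a+1))},\\
N_m(g)=\sum_n\omega_n\|g\|^2_{L^{2m'}(S_n)},\qquad F(s)=\|\Pi_z\|_\alpha,\qquad V_m(s)=[W_3]_m .
\end{gather*}
Lemma~\ref{A1} in the appendix estimates $N_m$. Neither $F$ nor $V_m$ depends on $x_0$.

For a function $f(s)$ depending on the parameter $T'$, we write $f\in\cL^r$ if $\sup_{T'}\|f\|_{L^r(s,\infty)}$ is finite for $s=0$ and tends to $0$ as $s\to\infty$. The scaling relation gives
\[
\int_s^\infty F^\beta\,ds'=\int_{T'-e^{-s}}^{T'}\|p_z\|_\alpha^\beta\,dt,\qquad\text{so}\quad F\in\cL^\beta .
\]

The proof has three stages: bounds for $W_3$, bounds for $\Pi$, and the decay of a weighted energy.

\subsection{Bounds for the vertical components}

\begin{proposition}\label{pv}
We have $V_4\in\cL^2$, and $V_q,V_3\in\cL^r$ for every $r\in[\beta,\infty)$.
\end{proposition}

\begin{proof}
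Let $U(t,t')$ be the solution operator of $\pp_tg+w^\mp\cdot\na g=\Delta g$. The drift is divergence free, so Nash's estimate \cite{N,CL} holds with a constant independent of the drift:
\begin{equation}\label{nash}
\|U(t,t')g\|_m\le C(t-t')^{-\frac32(\frac1l-\frac1m)}\|g\|_l,\qquad1\le l\le m\le\infty.
\end{equation}
With $t'=T'-e^{-s'}$ and $\sigma=s-s'$, this reads
\begin{equation}\label{nash2}
\|R_sU(t,t')g\|_m\le Ce^{-(\frac12-\frac3{2m})\sigma}(1-e^{-\sigma})^{-\frac32(\frac1l-\frac1m)}\|R_{s'}g\|_l .
\end{equation}
The third component of \eqref{els} gives
\begin{equation}\label{duh}
W_3^\pm(s)=R_sU(t,T'-1)w_3^\pm(T'-1)-\int_0^sR_sU(t,t')\big(e^{-s'}p_z(t')\big)\,ds'.
\end{equation}
Here $\|R_{s'}(e^{-s'}p_z(t'))\|_\alpha=F(s')$. Also $w(T'-1)$ is bounded in $L^2\cap L^4$ uniformly in $T'$, since $T'-1\in[0,1]$. We claim that for $m\in\{q,3,4\}$ and some $c>0$,
\begin{equation}\label{conv}
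V_m(s)\le Ce^{-cs}+C\int_0^s\sigma^{-\mu}e^{-c\sigma}F(s-\sigma)\,d\sigma,\qquad
\mu=\frac32-\frac1\beta-\frac3{2m}.
\end{equation}

We first note what \eqref{conv} implies. Suppose $\beta\le r<\infty$ and $\frac1r>\frac12-\frac3{2m}$. Then the kernel $\kappa=\sigma^{-\mu}e^{-c\sigma}$ lies in $L^j(0,\infty)$, where $\frac1j=1+\frac1r-\frac1\beta$. Young's convolution inequality gives
\[
\|\kappa*F\|_{L^r(s,\infty)}\le\|\kappa\|_{L^j}\|F\|_{L^\beta(s/2,\infty)}+\|\kappa\|_{L^j(s/2,\infty)}\|F\|_{L^\beta},
\]
so $V_m\in\cL^r$. This covers all the cases in the statement.

For $m=4$, \eqref{conv} follows from \eqref{duh} and \eqref{nash2}, with $l=m$ in the first term and $l=\alpha$ in the integral. In particular $V_4\in\cL^2$.

For $2<m\le3$ the bound \eqref{nash2} does not decay, and we use the slabs. Let $g(t)=U(t,t_1)g(t_1)$ with $t_1=T'-e^{-s_1}$, and put $H=R_s(|g(t)|^{m/2})$. By the equation for $\phi$ and Lemma~\ref{A1},
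\begin{align*}
\frac d{ds}\int\phi H^2+\frac4{m'}\int\phi|\na H|^2&=\int\phi'W_3^\mp H^2\le V_4N_4(H)\\
&\le\int\phi|\na H|^2+C\big(V_4^{4/3}+V_4^{8/5}\big)[H]_2^2 .
\end{align*}
The quantity $[H]_2^2$ is comparable to $\sup_{x_0}\int\phi H^2$, and $V_4^{4/3}+V_4^{8/5}\le\ep+C_\ep V_4^2$ for any $\ep>0$. We integrate in $s$, take the supremum over $x_0$ and apply Gronwall's inequality. For every $\ep>0$ this gives $[H(s)]_2^2\le C_\ep e^{\ep(s-s_1)}[H(s_1)]_2^2$. Since $|R_sg|^m=e^{-(m/2-1)s}H^2$ and $m>2$, a small $\ep$ yields
\begin{equation}\label{slab}
[R_sg(t)]_m\le Ce^{-c(s-s_1)}[R_{s_1}g(t_1)]_m .
\end{equation}
In each term of \eqref{duh} we now use \eqref{nash2} during the first unit of $s$-time and \eqref{slab} afterwards. After decreasing $c$ we obtain \eqref{conv}.
\end{proof}

\subsection{Bounds for the pressure}

For $0<\delta\le1/8$ set
\begin{gather*}
\rho=(1+|y_h|^2)^{-\delta/2},\qquad Z=\rho W,\qquad\cE=\int\phi|Z|^2,\qquad D=\int\phi|\na Z|^2,\\
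E(s)=\sup_{x_0}\cE(s),\qquad B=F^\lambda E^{1-\lambda}.
\end{gather*}
From now on the constants are also independent of $\delta$. Moving $x_0$ vertically shows that $[Z]_2^2\le CE$. We will often use the bound
\begin{equation}\label{peetre}
\rho^2(y)\le(1+|y_h-\tilde y_h|)^{2\delta}\rho^2(\tilde y).
\end{equation}

\begin{proposition}\label{pp}
For every $n\in\mathbf Z$,
\begin{equation}\label{osc}
\|\rho^2(\Pi-\av\Pi)\|_{L^{3/2}(S_n)}\le C(1+|n|)B.
\end{equation}
For $1\le K\le1/\delta$ there is a decomposition $\rho^2\av\Pi=P_1+P_2+P_3$ with
\begin{equation}\label{dec}
\begin{gathered}
\|P_1\|_{q'}\le C\big(N_q(Z)+K^{-1/q}E\big),\qquad\|P_2\|_{4/3}\le CK^{1/2}V_4E^{1/2},\\
\|P_3\|_{3/2}\le CK(V_3^2+B),
\end{gathered}
\end{equation}
where $C$ does not depend on $K$. Moreover,
\begin{equation}\label{crude}
\|\rho^2\av\Pi\|_{3/2}\le C\big(E+N_3(Z)+B\big).
\end{equation}
\end{proposition}

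\begin{proof}
Write $\Pi=\mathcal Tf$, where $f=W^+\otimes W^-$ and $\mathcal Tf=(-\Delta)^{-1}\pp_i\pp_jf_{ij}$. Then $[\rho^2f]_1\le CE$.

\smallskip
\emph{The fluctuation.} Fix $a\in\R$ and let $S=\R^2\times(a-1,a+2)$. Split $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to $a-2<z<a+3$. The weak $(1,1)$ inequality gives $\|\mathcal T(\rho^2f_1)\|_{L^{1,\infty}}\le CE$. By \eqref{peetre},
\[
|\rho^2\mathcal Tf_1-\mathcal T(\rho^2f_1)|\le C\,\frac{(1+|y|)^{1/4}-1}{|y|^3}*(\rho^2|f_1|).
\]
This kernel is integrable over slabs of bounded thickness. Hence $\|\rho^2\mathcal Tf_1\|_{L^{1,\infty}(S)}\le CE$.

The support of $f_2$ is at distance at least $1$ from $S$, so on $S$ we have
\[
\rho^2|\pp_z\mathcal Tf_2|\le C|y|^{-15/4}*(\rho^2|f_2|).
\]
The integral of $|y|^{-15/4}$ over the plane at height $z$ is $C|z|^{-7/4}$. Summing over unit slabs gives $\|\rho^2\pp_z\mathcal Tf_2\|_{L^1(S)}\le CE$.

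Let $\Pi^\ell=\rho^2(\Pi(\cdot+\ell e_3)-\Pi)$. For $|\ell|\le1$, the two bounds show that $\Pi^\ell$ has weak $L^1$ norm at most $CE$ on $\R^2\times(a,a+1)$. Also $\|\Pi^\ell\|_\alpha\le F$. Since $1<\frac32<\alpha$ and $\frac23=(1-\lambda)+\frac\lambda\alpha$, interpolation gives $[\Pi^\ell]_{3/2}\le CB$. By telescoping, $[\Pi^\ell]_{3/2}\le C(1+|\ell|)B$ for all $\ell\in\R$. Now \eqref{osc} follows from Minkowski's inequality and the identity
\[
\rho^2(\av\Pi-\Pi)(y)=\int\phi(z+\ell)\,\Pi^\ell(y)\,d\ell .
\]

\smallskip
\emph{The mean.} Multiply $-\Delta\Pi=\pp_i\pp_jf_{ij}$ by $\phi$ and integrate in $z$. Using $\int\phi''=0$, we obtain
\[
-\Delta_h\av\Pi=\sum_{i,j\le2}\pp_i\pp_j\av{f_{ij}}+\na_h\cdot X_1+X_2,
\]
where
\[
(X_1)_i=-\int\phi'(f_{i3}+f_{3i})\,dz,\qquad X_2=\int\phi''\big(f_{33}+\Pi-\av\Pi\big)\,dz .
\]
Since $I=e^{K\Delta_h}+\int_0^Ke^{\sigma\Delta_h}(-\Delta_h)\,d\sigma$, we may take
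\begin{gather*}
P_1=\rho^2e^{K\Delta_h}\av\Pi+\rho^2(I-e^{K\Delta_h})\sum_{i,j\le2}(-\Delta_h)^{-1}\pp_i\pp_j\av{f_{ij}},\\
P_2=\rho^2\int_0^Ke^{\sigma\Delta_h}\na_h\cdot X_1\,d\sigma,\qquad
P_3=\rho^2\int_0^Ke^{\sigma\Delta_h}X_2\,d\sigma .
\end{gather*}
We have $K^\delta\le\delta^{-\delta}\le2$. Thus \eqref{peetre} implies
\begin{equation}\label{heat}
\|\rho^2\na_h^je^{\sigma\Delta_h}g\|_l\le C\sigma^{-j/2}\|\rho^2g\|_l,\qquad j=0,1,\quad0<\sigma\le K,\quad l\ge1.
\end{equation}
By H\"older's inequality and \eqref{osc},
\[
\|\rho^2X_1\|_{4/3}\le CV_4E^{1/2},\qquad\|\rho^2X_2\|_{3/2}\le C(V_3^2+B).
\]
Together with \eqref{heat}, these give the bounds for $P_2$ and $P_3$.

We estimate $P_1$ in $L^{m'}$ for both $m=q$ and $m=3$. The weight $\rho^{2m'}=(1+|y_h|^2)^{-\delta m'}$ has $\delta m'\le1/4$, so its Muckenhoupt $A_{m'}(\R^2)$ constant is bounded uniformly in $\delta$. The Riesz transforms are therefore uniformly bounded on the corresponding weighted space \cite[Chapter V]{S}. By \eqref{heat}, the second term of $P_1$ has norm at most $C\|\av{|Z|^2}\|_{m'}\le CN_m(Z)$.

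For the first term, use $\pp_z^2(-\Delta)^{-1}=-I-\Delta_h(-\Delta)^{-1}$ and Lemma~\ref{A2} to write
\[
e^{K\Delta_h}\Pi=-e^{K\Delta_h}f_{33}+\Gamma_K*f,\qquad|\Gamma_K(y)|\le C(\sqrt K+|y|)^{-3}.
\]
Then
\[
\int_\R\big\|(1+|y_h|)^{2\delta}\Gamma_K(\cdot,z)\big\|_{m'}\,dz
\le C\int_\R(\sqrt K+|z|)^{2\delta-1-2/m}\,dz\le CK^{-1/m}.
\]
The kernel of $e^{K\Delta_h}$, multiplied by $(1+|y_h|)^{2\delta}$, also has $L^{m'}$ norm at most $CK^{-1/m}$. Furthermore, $\int\phi(z+\ell)\rho^2|f|\,dy\le CE$ for every $\ell$. So \eqref{peetre} and Young's convolution inequality in $y_h$ give $\|\rho^2e^{K\Delta_h}\av\Pi\|_{m'}\le CK^{-1/m}E$. This proves \eqref{dec}.

For \eqref{crude}, take $K=1$ and $m=3$, and estimate $P_2$ and $P_3$ by means of
\[
\|\rho^2X_1\|_{3/2}+\|\rho^2X_2\|_{3/2}\le C(N_3(Z)+B).\qedhere
\]
\end{proof}

\subsection{Decay of the weighted energy}

\begin{proposition}\label{pe}
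There is $\delta\in(0,1/8]$, independent of $T'$, such that $E(s)\to0$ as $s\to\infty$, uniformly for $T'\in[1,2)$.
\end{proposition}

\begin{proof}
By \eqref{q} we can fix $\gamma$ and $\theta$ with
\[
1<\gamma<\min\{2,\lambda\beta'/q\},\qquad\frac1{2\gamma}<\theta<\frac12 .
\]
Let $M\ge8$ be a number to be chosen, and set
\[
\delta=M^{-\gamma},\qquad K=M^\lambda .
\]
Then $1\le K\le M\le1/\delta$. The constants $C$ do not depend on $M$. We first derive a differential inequality at times when $E(s)\le M$. We may assume $E(s)>0$, since otherwise the solution vanishes from that time on.

A direct computation gives
\[
\big(\tfrac12y_h\cdot\na_h+\Delta_h\big)\rho^2
=-\delta\rho^2\,\frac{|y_h|^4+(1-4\delta)|y_h|^2+4}{(1+|y_h|^2)^2}\le-\frac\delta2\rho^2 .
\]
Also $D\le2\int\phi\rho^2|\na W|^2+2\delta^2\cE$, because $|\na\rho|\le\delta\rho$. Testing \eqref{ss} with $2\phi\rho^2W^\pm$ and using the equation for $\phi$, we obtain
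\begin{equation}\label{en}
\frac{d\cE}{ds}+\frac\delta2\cE+D\le2\delta^2E+J_1+J_2,
\end{equation}
where
\begin{align*}
J_1&=\sum_\pm\int\phi'\rho^2\big(W_3^\mp|W^\pm|^2+2\Pi W_3^\pm\big),\\
J_2&=\sum_\pm\int\phi\,\na_h\rho^2\cdot\big(W_h^\mp|W^\pm|^2+2\Pi W_h^\pm\big).
\end{align*}
In both fluxes we split $\Pi=(\Pi-\av\Pi)+\av\Pi$.

\smallskip
\emph{The vertical flux.} The transport part of $J_1$ is at most $CV_qN_q(Z)$. The fluctuation of the pressure contributes at most $CV_3B$, by \eqref{osc}. The mean $\rho^2\av\Pi$ is paired on $\R^2$ with $\int\phi'W_3^\pm\,dz$, whose $L^m$ norm is at most $CV_m$. Thus \eqref{dec} gives
\[
J_1\le C\big(V_qN_q(Z)+K^{-1/q}V_qE+K^{1/2}V_4^2E^{1/2}+KV_3^3+KV_3B\big).
\]
Since $\beta\le q'\le2q/(2q-3)\le4$, Lemma~\ref{A1} yields
\[
CV_qN_q(Z)\le D/4+C(V_q^\beta+V_q^4)M.
\]
For the other terms, $E\le M$ and $2\lambda=\beta$ give
\begin{gather*}
K^{-1/q}V_qE\le MV_q^\beta+M^{-\lambda\beta'/q}E,\qquad K^{1/2}E^{1/2}\le M,\\
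KV_3B\le MV_3F^\lambda\le M(V_3^2+F^\beta).
\end{gather*}
When $\beta=1$, the term $M^{-\lambda\beta'/q}$ is read as $0$. Set
\[
G=F^\beta+V_4^2+V_3^2+V_3^3+V_q^\beta+V_q^4 .
\]
This function does not depend on $M$ or $x_0$, and $G\in\cL^1$ by Proposition~\ref{pv}. We have shown that
\begin{equation}\label{J1}
J_1\le D/4+CMG+CM^{-\lambda\beta'/q}E.
\end{equation}

\smallskip
\emph{The horizontal flux.} Write $\na_h\rho^2=\delta\rho^3\zeta$. Then $|\zeta|\le2(1+|y_h|^2)^{-7/16}$, so $\zeta$ is bounded in $L^3\cap L^\infty(\R^2)$ uniformly in $\delta$. By \eqref{osc} and \eqref{crude},
\[
J_2\le C\delta\Big(\int\phi|Z|^3+N_3(Z)^{1/2}B+\big\||\zeta|\av Z\big\|_3\big(E+N_3(Z)+B\big)\Big).
\]
Let $\xi=D/E$. Lemma~\ref{A1} gives
\[
\int\phi|Z|^3\le CE^{3/2}(\xi^{1/2}+\xi^{3/4}),\qquad N_3(Z)\le CE(1+\xi^{1/2}).
\]
We have $\|\av Z\|_2^2\le E$ and $\|\na_h\av Z\|_2^2\le D$. The planar Gagliardo--Nirenberg inequality therefore gives $\|\av Z\|_l\le C_lE^{1/2}\xi^{1/2-1/l}$ for $2\le l<\infty$. Taking $l=3$ and $l=(\frac12-\theta)^{-1}>3$, and using H\"older's inequality, we find
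\[
\big\||\zeta|\av Z\big\|_3\le CE^{1/2}\min\{\xi^{1/6},\xi^\theta\}.
\]
Consequently
\[
J_2\le C\delta E^{3/2}(\xi^\theta+\xi^{3/4})+C\delta B(E+D)^{1/2}.
\]
Now $\delta E^{1/2}\le M^{1/2-\gamma}\le1$ and $B^2=F^\beta E^{2-\beta}\le MF^\beta$. By Young's inequality,
\begin{equation}\label{J2}
J_2\le D/2+CM^{-\frac{\gamma-1/2}{1-\theta}}E+\delta^2E+CMG .
\end{equation}

\smallskip
\emph{Closing the estimate.} Each of the exponents $2\gamma$, $\lambda\beta'/q$ and $(\gamma-\frac12)/(1-\theta)$ is larger than $\gamma$. Hence \eqref{en}, \eqref{J1} and \eqref{J2} provide constants $M_0\ge8$ and $C_0$ such that, for all $M\ge M_0$,
\begin{equation}\label{key}
\frac{d\cE}{ds}+\frac\delta2\cE\le\frac\delta4E+C_0MG\qquad\text{whenever }E(s)\le M.
\end{equation}
First choose $s_0$ so that $C_0\int_{s_0}^\infty G\le1/4$ for all $T'$. Whatever the value of $\delta$,
\[
E(s_0)\le\|W(s_0)\|_2^2\le e^{s_0/2}\|w(0)\|_2^2 .
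\]
Then choose $M=\max\{M_0,4e^{s_0/2}\|w(0)\|_2^2\}$, which fixes $\delta$.

Suppose that $E\le M$ on $[s_0,s]$. We multiply \eqref{key} by the integrating factor $e^{\delta s/2}$, integrate, take the supremum over $x_0$ and apply Gronwall's inequality. The result is
\begin{equation}\label{fin}
E(s)\le\frac M4e^{-\delta(s-s_0)/4}+C_0M\int_{s_0}^se^{-\delta(s-s')/4}G(s')\,ds'\le\frac M2 .
\end{equation}
The function $E$ is continuous, because $\cE$ is locally Lipschitz in $s$ uniformly in $x_0$. So $E$ never reaches $M$ after $s_0$, and \eqref{fin} holds for all $s\ge s_0$. Splitting the integral at $s/2$ and using $G\in\cL^1$ gives the uniform decay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}]
Suppose that $\|w(t)\|_\infty$ is unbounded on $[0,2)$. Then there are times $T'\in[1,2)$ for which
\[
L=\|w(T')\|_\infty=\max_{0\le t\le T'}\|w(t)\|_\infty
\]
is arbitrarily large. Let $\mathbb P$ be the Leray projection. We use the integral form of \eqref{els} and the Oseen kernel bound $\|e^{t\Delta}\mathbb P\na\cdot f\|_\infty\le Ct^{-1/2}\|f\|_\infty$ (see \cite[Chapter 11]{LR}). For $\tau=e^{-s}\le1$ they give
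\[
L\le\|e^{\tau\Delta}w(T'-\tau)\|_\infty+C_1\tau^{1/2}L^2 .
\]
Since $e^{-|y|^2/4}\le C\phi\rho^2$, at every point $x_0$ we have
\[
|e^{\tau\Delta}w(T'-\tau)|(x_0)\le C\tau^{-1/2}\int e^{-|y|^2/4}|W|\,dy\le C\tau^{-1/2}E(s)^{1/2}.
\]
Take $\tau=(2C_1L)^{-2}$. Then $E(s)\ge c>0$ at $s=2\log(2C_1L)$, with $c$ independent of $T'$. For large $L$ this contradicts Proposition~\ref{pe}. Thus $w$ is bounded, and the solution continues beyond $T$.
\end{proof}

\appendix
\section{}

We prove here the two auxiliary estimates used in Section~3.

\begin{lemma}\label{A1}
Let $g\in H^1(\R^3)$, $a\ge[g]_2^2$ and $d=\int\phi|\na g|^2$. For $3/2<m<\infty$,
\[
N_m(g)\le C\big(a^{1-\frac1m}d^{\frac1m}+a^{1-\frac3{2m}}d^{\frac3{2m}}\big),\qquad
\int\phi|g|^3\le C\big(ad^{\frac12}+a^{\frac34}d^{\frac34}\big).
\]
In particular, for $V\ge0$ and $\ep>0$,
\[
VN_m(g)\le\ep d+C_\ep\big(V^{m'}+V^{\frac{2m}{2m-3}}\big)a .
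\]
\end{lemma}

\begin{proof}
Let $d_n=\int_{S_n}|\na g|^2$. Reflect $g|_{S_n}$ evenly across both faces of $S_n$, multiply by a cutoff in $z$ and apply \eqref{sob2} with $r=2m'$. This gives
\[
\|g\|^2_{L^{2m'}(S_n)}\le Ca^{1-\frac3{2m}}d_n^{\frac1m}(a+d_n)^{\frac1{2m}}.
\]
With $\phi_n=\min_{[n,n+1]}\phi$ we have $d_n\le d/\phi_n$, and $\sum_n\omega_n\phi_n^{-\kappa}<\infty$ for every $\kappa<1$. Summation gives the first bound. For the second, take $m=3$ and raise the last display to the power $3/2$ before summing. The final assertion follows from Young's inequality.
\end{proof}

\begin{lemma}\label{A2}
For $i\in\{1,2\}$, $j\in\{1,2,3\}$ and $K>0$, the operator $e^{K\Delta_h}\pp_i\pp_j(-\Delta)^{-1}$ is convolution on $\R^3$ with a function bounded by $C(\sqrt K+|y|)^{-3}$.
\end{lemma}

\begin{proof}
By scaling we may take $K=1$. Use a smooth cutoff to write $1/(4\pi|y|)=\Phi_0+\Phi_1$, where $\Phi_0$ is supported in the unit ball and $\Phi_1$ is smooth. The bound $|\pp_i\pp_j\Phi_1|\le C(1+|y|)^{-3}$ is preserved, up to a constant, by horizontal convolution with a Gaussian.

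For $\Phi_0$, move all horizontal derivatives onto the Gaussian. What remains is $\Phi_0$ or $\pp_z\Phi_0$. Both are supported in the unit ball. Both are bounded in $L^1(\R^2)$ uniformly in $z\ne0$, since $\int_{\R^2}|z||y|^{-3}dy_h=2\pi$. So this part of the kernel vanishes for $|z|>1$, is bounded, and decays rapidly in $y_h$.
\end{proof}

\end{document}
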